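\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Heights of log Fano varieties of large degree]{Sharp bounds on the height of K-semistable log Fano varieties of large degree}
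\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreasson and Berman conjectured that $\P^n_{\Z}$, with its Fubini--Study metric, has the largest height among K-semistable arithmetic log Fano varieties of relative dimension $n$. We prove the conjecture, together with its equality case, whenever the anticanonical degree exceeds $2n^n$. There is no further condition on the variety, the boundary or the integral model. The main step is a height inequality for an arbitrary model of projective space with a boundary of degree at most one. We also prove the conjecture for every integral model of a toric log Fano variety.
\end{abstract}

\maketitle

\section{Introduction}

Fujita \cite{Fu1} showed that no K-semistable complex Fano manifold of dimension $n$ has larger anticanonical degree than $\P^n$. Andreasson and Berman proposed an arithmetic counterpart in \cite{AB1}, with the height in place of the degree, and extended it to pairs in \cite{AB2}.

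\begin{conjecture}[Andreasson--Berman]\label{conj}
Let $(\cX,\cD)$ be an arithmetic log Fano variety of relative dimension $n$ whose complexification $(X,\Delta)$ is K-semistable. For every volume-normalized continuous psh metric on $-(K_X+\Delta)$,
\[
(\overline{-\cK_{(\cX,\cD)}})^{n+1}\leq(\overline{-\cK_{\P^n_{\Z}}})^{n+1},
\]
where the right-hand side is computed with the volume-normalized Fubini--Study metric. For normal $\cX$, equality occurs exactly when $(\cX,\cD)\cong(\P^n_{\Z},0)$ and the metric is K\"ahler--Einstein.
\end{conjecture}

The terminology is recalled in Section \ref{sec:setup}. With $H_m=1+\frac12+\dots+\frac1m$, the conjectured maximum is
\begin{equation}\label{eq:an}
(\overline{-\cK_{\P^n_{\Z}}})^{n+1}=(n+1)^{n+1}a_n,\qquad 2a_n:=(n+1)(H_{n+1}-1)+\log\frac{\pi^n}{n!}.
\end{equation}

In \cite{AB2} the conjecture is proved for diagonal hypersurfaces, for hyperplane arrangements on $\P^n_{\Z}$ with simple normal crossings, and for normal arithmetic surfaces with at most three marked points (see also \cite{AB3}). For the canonical model of a toric pair it is reduced there to a gap hypothesis for the degree, which Li, Miao and Zhang \cite{LMZ} have since established in all dimensions. When $n\geq2$, each of these results concerns a prescribed integral model, with a boundary made of toric divisors or hyperplanes. They leave open whether the height of $\P^n_{\Z}$ can be increased by adding a small non-linear boundary or by changing the model.

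\subsection{Main results}

\subsubsection{Log Fano varieties of large degree}

Our main result assumes only a lower bound on the degree.

\begin{thm}\label{thm:main}
Conjecture \ref{conj}, including its equality case, holds for every arithmetic log Fano variety such that
\[
(-(K_X+\Delta))^n>2n^n .
\]
\end{thm}

The number $2n^n$ is the degree of $\P^{n-1}\times\P^1$. The theorem follows from the next two results, one arithmetic and one geometric.

\subsubsection{Projective space with a non-linear boundary}

\begin{thm}\label{thm:Pn}
Let $(\cX,\cD)$ be an arithmetic log Fano variety such that $(X,\Delta)$ is K-semistable, $X\cong\P^n_{\C}$ and $\gamma:=\deg\Delta\leq1$. For every volume-normalized continuous psh metric,
\begin{equation}\label{eq:main}
(\overline{-\cK_{(\cX,\cD)}})^{n+1}\leq(n+1)(n+1-\gamma)^n\bigl(a_n+\gamma\log(n+1)\bigr).
\end{equation}
If $n\geq2$ or $\gamma=0$, then Conjecture \ref{conj} holds for $(\cX,\cD)$, including its equality case.
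\end{thm}

Here $\Delta$ is a $\Q$-divisor, so it may have any number of components, and they may be singular and of any degree. The fibers of $\cX$ may be reducible or non-reduced.

The proof bounds the height by a sum of local terms. At each place we choose linear coordinates adapted to the metric or to the model, and we bound the local term by the norm of an equation of $\Delta$ in those coordinates. The mechanism is the same at all places. A divisor of degree at most one can obstruct the relevant inequality on $\P^n$ only along a hyperplane, and in adapted coordinates nothing is concentrated on a hyperplane. At the Archimedean places the hyperplane comes from Berndtsson's theorem on Bergman kernels \cite{Be}. At the finite places it comes from the Frobenius map. The local norms are then summed with the product formula, as in the lower bounds for heights of semistable points and cycles due to Burnol, Bost and Zhang \cite{Bu,Bo,Zh2}. A link with geometric invariant theory is to be expected, since K-semistability of $(\P^n,cD)$ agrees with GIT semistability of $D$ for small $c$ \cite{ADL}.

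\subsubsection{The logarithmic gap}

\begin{thm}\label{thm:gap}
If $(X,\Delta)$ is a K-semistable complex log Fano variety of dimension $n$ and $(-(K_X+\Delta))^n>2n^n$, then $X\cong\P^n$.
\end{thm}

Most of this theorem is contained in recent work. For $\Delta=0$ it is due to Li and Miao \cite{LM} when $X$ is smooth, and follows from the ordinary double point gap \cite{ODP} when $X$ is singular. For pairs it is proved in \cite{LMZ} when $X$ is toric or a Fano manifold. A case left open there is that of a smooth $X$ which is not Fano and whose minimal rational curves have anticanonical degree $n$. We settle it in Proposition \ref{prop:degree n}. Theorems \ref{thm:gap} and \ref{thm:main} rely on the preprints \cite{LMZ,ODP}. Theorem \ref{thm:Pn} is independent of them.

\subsubsection{Arbitrary models of toric log Fano varieties}

The argument at the finite places also removes the restriction to the canonical model in the toric case.

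\begin{thm}\label{thm:toric}
Let $(\cX,\cD)$ be an arithmetic log Fano variety such that $(X,\Delta)$ is isomorphic to a K-semistable toric pair. Let $(\cY,\cD_0)$ be the canonical integral model of that pair. For every volume-normalized continuous psh metric,
\[
(\overline{-\cK_{(\cX,\cD)}})^{n+1}\leq(\overline{-\cK_{(\cY,\cD_0)}})^{n+1},
\]
where the right-hand side is computed with a volume-normalized log K\"ahler--Einstein metric. Consequently, Conjecture \ref{conj} holds for $(\cX,\cD)$.
\end{thm}

The inequality is a logarithmic toric instance of Odaka's minimization conjecture \cite{Od}. Other instances are treated in \cite{HO} and, for arithmetic surfaces, in \cite{AB2}. The last assertion of the theorem uses \cite{LMZ}.

\subsection{Outlook on smaller degrees}

We do not prove Conjecture \ref{conj} in full. In degree at most $2n^n$ we obtain only the cases covered by Theorems \ref{thm:Pn} and \ref{thm:toric}. When $\Delta=0$, Theorem \ref{thm:main} concerns only models of $\P^n$.

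The proof of \eqref{eq:main} uses K-semistability only through the GIT semistability of $\Delta$, and such an argument cannot reach much beyond $\gamma=1$. Indeed, a smooth quadric $Q$ is GIT semistable, but $\ord_Q$ destabilizes $(\P^n,\frac{\gamma}{2}Q)$ when $\gamma>1+\frac1n$. We do not claim that the coefficient $\log(n+1)$ in \eqref{eq:main} is optimal.

\section{General setup}\label{sec:setup}

We follow the conventions of \cite{AB2}. The letter $k$ always denotes a sufficiently divisible positive integer.

\subsection{Log Fano varieties over $\C$ and K-semistability}

A log Fano variety $(X,\Delta)$ consists of a normal projective variety and an effective $\Q$-divisor such that $L:=-(K_X+\Delta)$ is an ample $\Q$-line bundle. By the valuative criterion \cite{Fu2,Li}, it is K-semistable if and only if it is klt and
\[
\delta(X,\Delta):=\inf_E\frac{A_{X,\Delta}(E)}{S(L;E)}\geq1,\qquad S(L;E):=\frac1{L^n}\int_0^\infty\vol(L-tE)\,dt .
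\]
Here $E$ runs over the prime divisors over $X$, and $A_{X,\Delta}$ is the log discrepancy.

A form $s$ of degree $d$ in $n+1$ variables is \emph{semistable} if, in every system of linear coordinates over an algebraically closed field, its Newton polytope contains the point $\frac d{n+1}(1,\dots,1)$. This is the Hilbert--Mumford form of GIT semistability. The following fact is well known.

\begin{lem}\label{lem:GIT}
If $\gamma>0$ and $(\P^n,\frac\gamma d\Div s)$ is K-semistable, then $s$ is semistable. A semistable form has multiplicity at most $\frac{dn}{n+1}$ at every point.
\end{lem}

\begin{proof}
Take integers $r_i$ with $\min r_i=0$, and let $v$ be the monomial valuation with weights $r_i$. Its log discrepancy is $\sum r_i-\frac\gamma dv(s)$, and $S(L;v)=\frac{n+1-\gamma}{n+1}\sum r_i$. Hence $v(s)\leq\frac d{n+1}\sum r_i$. Since $v(s)$ is the minimum of $\langle r,\cdot\rangle$ on the Newton polytope, no hyperplane separates the polytope from $\frac d{n+1}(1,\dots,1)$. For the second assertion take $r=(0,1,\dots,1)$.
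\end{proof}

\subsection{Metrics and their energy}

Metrics are written additively, and ``psh'' means that the curvature current is positive. A continuous metric on $-(K_X+\Delta)$ determines a measure on $X$. It is \emph{volume-normalized} if that measure has mass one.

Let $L$ be an ample toric $\Q$-line bundle on a toric variety, with Weil metric $\phi_W$, and put $N_k=h^0(kL)$. The normalized energy of a bounded psh metric $\phi$ on $L$ is
\[
\cE(\phi)=\frac1{(n+1)L^n}\sum_{j=0}^n\int(\phi-\phi_W)\,(dd^c\phi)^j\wedge(dd^c\phi_W)^{n-j}.
\]
It is concave, and $\cE(t\phi+c)=t\cE(\phi)+c$ for $t>0$. For continuous $\phi$, \cite[Theorem A]{BB} gives
\begin{equation}\label{eq:balls}
\cE(\phi)=\lim_k\frac1{kN_k}\log\operatorname{Vol}\{F\in H^0(kL):\ \sup\|F\|_{k\phi}\leq1\},
\end{equation}
where $\operatorname{Vol}$ is Lebesgue measure on $\C^{N_k}$ in the monomial basis.

We identify a metric on $\cO(a)\to\P^n$ with a function on $\C^{n+1}\setminus\{0\}$ satisfying $\phi(tx)=\phi(x)+a\log|t|^2$. By \eqref{eq:balls}, $\cE$ is invariant under $SL_{n+1}(\C)$. Concavity and homogeneity give the first formula below, and the second is the classical Fubini--Study height of $\P^n_\Z$:
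\begin{equation}\label{eq:super}
\cE(\phi+\psi)\geq\cE(\phi)+\cE(\psi),\qquad\cE(\log|x|^2)=H_{n+1}-1 .
\end{equation}
If $f(tx)=|t|^{-2(n+1)}f(x)$, we write $\int f$ for the Lebesgue integral of $f(1,z)$ over $\C^n$. This integral is also invariant under $SL_{n+1}(\C)$. The sharp Moser--Trudinger inequality of Ding and Tian \cite{DT,BBGZ} states that
\begin{equation}\label{eq:MT}
\cE(\Phi)+\log\int e^{-\Phi}\leq2a_n
\end{equation}
for every bounded psh metric $\Phi$ on $\cO(n+1)$, with equality exactly when $\Phi$ is K\"ahler--Einstein.

\subsection{Arithmetic log Fano varieties and local heights}

An \emph{arithmetic log Fano variety} $(\cX,\cD)$ consists of a reduced $S_2$ scheme $\cX$, flat and projective over $\Z$, and an effective $\Q$-divisor $\cD$. One requires that $\cL:=-(\cK_\cX+\cD)$ be a relatively ample $\Q$-line bundle and that the complexification $X$ be a normal variety. As in \cite{Ko2}, the definition of $\cK_\cX$ presupposes that $\omega_{\cX/\Z}$ is invertible in codimension one. Metrics on $\cL$ are invariant under complex conjugation. The \emph{normalized height} is
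\[
\hat h:=\frac{\overline{\cL}^{\,n+1}}{(n+1)L^n}.
\]

Let $K$ be a totally imaginary number field. For a place $w$ of $K$, let $|\cdot|_w$ extend the usual absolute value on $\Q_w$, and put $n_w=[K_w:\Q_w]/[K:\Q]$. Suppose that $(\cX,\cL)\otimes K$ has been identified with a split polarized toric variety. Let $\phi$ be a continuous psh metric on $\cL$. If $w$ is Archimedean, $\phi$ gives a metric $\phi_w$ on the toric variety over $K_w\cong\C$, and we set
\[
e_w:=\tfrac12\cE(\phi_w).
\]
If $w$ is finite, let $M_{k,w}$ be the matrix expressing an $\cO_w$-basis of $H^0(\cX,k\cL)\otimes\cO_w$ in the monomial basis, and set
\[
e_w:=\limsup_k\frac1{kN_k}\log|\det M_{k,w}|_w .
\]
The identification spreads out, so these determinants are units outside a finite set of places independent of $k$.

\begin{lem}\label{lem:local}
We have $\hat h\leq\sum_wn_we_w$.
\end{lem}

\begin{proof}
Consider the lattice $H^0(\cX,k\cL)\otimes\cO_K$ in $\prod_{w\mid\infty}H^0(X,kL)$. Let $\chi_k$ be the logarithm of the ratio between the volume of the product of the sup-norm unit balls and the covolume of the lattice. Up to $O(N_k)$, it is $[K:\Q]$ times the corresponding quantity over $\Z$. The arithmetic Hilbert--Samuel theorem therefore gives $\chi_k=[K:\Q]\,kN_k(\hat h+o(1))$.

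Computing in the monomial basis instead, and using \eqref{eq:balls}, we get
\[
\frac{\chi_k}{[K:\Q]}=kN_k\sum_{w\mid\infty}n_we_w+\sum_{w\nmid\infty}n_w\log|\det M_{k,w}|_w+o(kN_k).
\]
Divide by $kN_k$ and let $k\to\infty$.
\end{proof}

\subsection{Vertical divisors}\label{subsec:vertical}

Let $\rho:\cX'\to\cX\otimes\cO_K$ be the normalization. By the reduced fiber theorem \cite{BLR} we may, and always will, enlarge $K$ so that the fibers of $\cX'$ are reduced and their components are geometrically irreducible. Duality for $\rho$ gives
\[
\rho^*(\cK_\cX+\cD)=\cK_{\cX'/\cO_K}+\cD',
\]
where $\cD'$ is the sum of the pull-back of $\cD$ and the conductor. In particular, $\cD'$ is effective.

Fix a finite place $w$, a uniformizer $\varpi$, and a component $E$ of the fiber of $\cX'$ over $w$. Put $v=\ord_E$, so that $v(\varpi)=1$. Let $b(E)\geq0$ be the coefficient of $E$ in $\cD'$. Let $O$ be the completion of the maximal unramified extension of $\cO_w$, and let $\kappa=\overline{\mathbb F}_p$ be its residue field. The divisor $E$ remains prime after base change to $O$.

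Let $\cY$ be another normal projective model over $O$, and let $B_0$ be a $\Q$-divisor on it such that $\cL_0=-(\cK_{\cY/O}+B_0)$ is $\Q$-Cartier. Write $A(v)$ for the log discrepancy of $E$ with respect to $(\cY,\cY_\kappa+B_0)$. Since $v(\varpi)=1$, a generator of $k\cL_0$ at the center of $v$ has order $-kA(v)$ along $E$ as a rational section of $\omega_{\cX'/O}^{-k}$. On the other hand, a section of $k\cL$ has order at least $kb(E)$ as a rational section of $\omega_{\cX'/O}^{-k}$. Thus
\begin{equation}\label{eq:integral}
v(t)\geq k\bigl(A(v)+b(E)\bigr)\qquad\text{for all }t\in H^0(\cX,k\cL)\otimes O,
\end{equation}
where $v(t)$ denotes the order of $t$ as a rational section of $k\cL_0$.

Two known facts will be used to bound $A(v)$ from below.

\begin{itemize}
\item[(F1)] Let $R\in\kappa[z_1,\dots,z_r]$, let $c>0$, and let $q$ be a power of $p$. Write
\[
R^{\lceil cq\rceil}=\sum_{\beta\in\{0,\dots,q-1\}^r}g_\beta^q\,z^\beta .
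\]
Then every $g_\beta$ lies in the test ideal $\tau(R^c)$ \cite{BMS}. Hence $(\mathbb A^r_\kappa,c\Div R)$ is strongly F-regular wherever some $g_\beta$ is non-zero.
\item[(F2)] Suppose that $\cY_\kappa$ is normal. Let $B$ be an effective $\Q$-divisor on $\cY$, not containing $\cY_\kappa$, such that $\cK_\cY+B$ is $\Q$-Cartier. If $(\cY_\kappa,B|_{\cY_\kappa})$ is strongly F-regular at a closed point $\xi$, then $(\cY,\cY_\kappa+B)$ is plt at $\xi$. In particular, every divisor whose center contains $\xi$ has non-negative log discrepancy. This is inversion of adjunction in mixed characteristic, \cite[Theorems A and B]{MSTWW} combined with \cite[Corollary 6.23]{MS}.
\end{itemize}

\subsection{Notation for projective space}\label{subsec:notation}

In Sections \ref{sec:arch}--\ref{sec:Pn} we are in the situation of Theorem \ref{thm:Pn}. Enlarging $K$, fix an isomorphism $\cX\otimes K\cong\P^n_K$ and write $\Delta=\frac\gamma d\Div s$, where $s\in K[x_0,\dots,x_n]$ is a form of degree $d$. If $\gamma=0$, all terms involving $s$ are to be omitted. Put $\Omega_x=\sum_i(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n$. The sections of $kL$ are the expressions
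\begin{equation}\label{eq:sections}
F\,s^{k\gamma/d}\,\Omega_x^{-k},\qquad\deg F=k(n+1-\gamma),
\end{equation}
and this identifies $L$ with $\cO(n+1-\gamma)$. Volume-normalization then means that
\begin{equation}\label{eq:normalized}
\int e^{-\phi_w}|s|_w^{-2\gamma/d}=1\qquad\text{for all }w\mid\infty .
\end{equation}

Let $y=(y_0,\dots,y_n)$ be a basis of the linear forms over $K_w$, and let $\det y$ be its determinant with respect to $x$. It defines a norm on $\overline{K_w}^{\,n+1}$, namely $\|\xi\|_y=\max_i|y_i(\xi)|_w$ if $w$ is finite and $\|\xi\|_y^2=\sum_i|y_i(\xi)|_w^2$ otherwise. Put
\[
\|s\|_y:=\sup_{\xi\neq0}\frac{|s(\xi)|_w}{\|\xi\|_y^d},\qquad\nu_w(s,y):=\frac1d\log\|s\|_y+\frac1{n+1}\log|\det y|_w .
\]
For finite $w$, the number $\|s\|_y$ is the largest absolute value of a coefficient of $s$ as a polynomial in $y$.

\section{The Archimedean places}\label{sec:arch}

We begin with a version of \eqref{eq:MT} which allows a singular weight of degree one, at the price of a linear factor. The proof follows the strategy of Berndtsson and Lempert \cite{BL}, who obtain sharp extension estimates by deforming a Bergman kernel.

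\begin{lem}\label{lem:linear form}
Let $\Phi$ be a continuous psh metric on $\cO(n+1)$, let $e=(1,0,\dots,0)$, and let $s$ be a complex form of degree $d$ with $s(e)\neq0$. There is a linear form $\ell$ such that $\ell(e)=1$ and
\[
\int|\ell|^2e^{-\Phi}|s|^{-2/d}\leq|s(e)|^{-2/d}\exp\bigl(2a_n-\cE(\Phi)\bigr).
\]
\end{lem}

\begin{proof}
The statement is preserved under uniform limits of $\Phi$, because a bound on the integral bounds the coefficients of $\ell$. So we may assume that $\Phi$ is smooth with strictly positive curvature.

For $|\tau|=1$ put $\Phi_\tau(x)=\Phi(x_0,\tau x_1,\dots,\tau x_n)$. These rotations preserve the Weil metric, so $\cE(\Phi_\tau)=\cE(\Phi)$. Extend the family to the unit disc $\mathbb D$ by taking the upper envelope of all psh metrics on $\mathbb D\times\P^n$ with at most these boundary values. A lower barrier is obtained by extending the data smoothly, with strictly positive curvature on the fibers, and adding a large multiple of $|\tau|^2-1$. The Poisson integral in $\tau$ is an upper barrier. Hence the envelope is bounded and psh, and attains its boundary values uniformly. It solves the homogeneous Monge--Amp\`ere equation. Therefore $\tau\mapsto\cE(\Phi_\tau)$ is harmonic \cite[Proposition 6.2]{BBGZ}, and
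\[
\cE(\Phi_0)=\cE(\Phi).
\]

The function
\[
u(\tau,z):=\Phi_\tau(1,z)+\tfrac1d\log|s(1,\tau z)|^2
\]
is psh on $\mathbb D\times\C^n$. Let
\[
B(\tau):=\sup\Bigl\{|f(0)|^2:\ f\text{ entire},\ \int_{\C^n}|f|^2e^{-u(\tau,\cdot)}\leq1\Bigr\}.
\]
By \cite[Theorem 1.1]{Be}, the logarithm of the fiberwise Bergman kernel of a psh weight on a pseudoconvex domain is psh. Thus $\log B$ is subharmonic. Testing with a constant function and applying \eqref{eq:MT} to $\Phi_0$ gives
\[
B(0)^{-1}\leq|s(e)|^{-2/d}\int e^{-\Phi_0}\leq|s(e)|^{-2/d}\exp\bigl(2a_n-\cE(\Phi)\bigr).
\]
By the maximum principle there are points $\tau_j\to\tau_*\in\partial\mathbb D$ with $B(\tau_j)\geq B(0)$. Choose entire functions $f_j$ with $f_j(0)=1$ and $\int|f_j|^2e^{-u(\tau_j,\cdot)}\leq B(0)^{-1}$.

Uniformly in $\tau$ we have $u\leq(n+2)\log(1+|z|^2)+C$. It follows that the $f_j$ are polynomials of degree at most one with bounded coefficients. Let $f$ be a limit of a subsequence. Fatou's lemma gives $\int|f|^2e^{-u(\tau_*,\cdot)}\leq B(0)^{-1}$. The linear form with $\ell(1,z)=f(z/\tau_*)$ has the required properties.
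\end{proof}

To remove the factor $|\ell|^2$ we balance the measure, as in Bourguignon--Li--Yau \cite{BLY}.

\begin{prop}\label{prop:arch}
Let $s$ be a semistable complex form of degree $d$, let $0<\gamma\leq1$, and let $\phi$ be a continuous psh metric on $\cO(n+1-\gamma)$. There is a basis $y$ of the linear forms such that
\[
\cE(\phi)+\log\int e^{-\phi}|s|^{-2\gamma/d}\leq2a_n+\gamma\bigl(\log(n+1)-H_{n+1}+1\bigr)-2\gamma\,\nu(s,y).
\]
\end{prop}

\begin{proof}
First let $\gamma=1$, and consider the measure $\mu=e^{-\phi}|s|^{-2/d}$ on $\P^n$. By the multiplicity bound in Lemma \ref{lem:GIT} and Skoda's integrability theorem, it has an $L^r$ density for some $r>1$. Hence $\int\log(|\ell(x)|^2/|x|^2)\,d\mu$ is bounded below, uniformly over linear forms $\ell$ of norm one. Every matrix $g$ satisfies $|gx|\geq\|g\|\,|\ell(x)|$ for one such $\ell$. So the function
\[
g\longmapsto\int\log\frac{|gx|^2}{|x|^2}\,d\mu
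\]
is proper on $SL_{n+1}(\C)$ and attains its minimum. After a change of coordinates of determinant one, the minimum is at the identity. Differentiating along traceless Hermitian matrices shows that
\begin{equation}\label{eq:balanced}
\int\frac{|\ell(x)|^2}{|x|^2}\,d\mu=\frac{\mu(\P^n)}{n+1}\,\|\ell\|^2\qquad\text{for every linear form }\ell .
\end{equation}
After a further special unitary change, $|s|$ attains its maximum over the unit sphere at $e$. Let $y$ be the resulting coordinates, so that $\nu(s,y)=\frac1d\log|s(e)|$.

Apply Lemma \ref{lem:linear form} in these coordinates to $\Phi=\phi+\log|y|^2$. Since $\ell(e)=1$ we have $\|\ell\|\geq1$. Thus \eqref{eq:balanced} and \eqref{eq:super} give
\[
\log\frac{\mu(\P^n)}{n+1}\leq-2\nu(s,y)+2a_n-\cE(\phi)-(H_{n+1}-1).
\]
This is the assertion for $\gamma=1$.

In general, put $\phi_0=\frac{n+1}{n+1-\gamma}\phi$ and $\phi_1=\frac n{n+1-\gamma}\phi$. Then $\phi=(1-\gamma)\phi_0+\gamma\phi_1$, and the same relation holds between the energies. By H\"older's inequality,
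\[
\int e^{-\phi}|s|^{-2\gamma/d}\leq\Bigl(\int e^{-\phi_0}\Bigr)^{1-\gamma}\Bigl(\int e^{-\phi_1}|s|^{-2/d}\Bigr)^\gamma .
\]
Apply \eqref{eq:MT} to $\phi_0$ and the case $\gamma=1$ to $\phi_1$.
\end{proof}

\section{The finite places}\label{sec:finite}

Fix $w$, $E$ and $v$ as in Section \ref{subsec:vertical}. The function $\ell\mapsto v(\ell/x_0)$ is an integer-valued additive norm on the linear forms over $K_w$, and $v(\varpi)=1$. So there is a basis $y$ over $K_w$ such that
\begin{equation}\label{eq:adapted}
v\Bigl(\sum_ic_iy_i/y_0\Bigr)=\min_iv(c_i)\qquad\text{for all }c_i\in K_w .
\end{equation}
We call $y$ \emph{adapted} to $E$. For almost all $w$ we can take $y=x$. Since $E$ is geometrically integral, \eqref{eq:adapted} remains true for $c_i\in O$.

Let $\cY=\operatorname{Proj}O[y]$, and let $A(v)$ be the log discrepancy for $(\cY,\cY_\kappa)$. Condition \eqref{eq:adapted} says that the center $Z\subset\cY_\kappa$ of $v$ lies in no hyperplane. For a form $F$ write $v(F)=v(F/y_0^{\deg F})$. A form in $O[y]$ is \emph{primitive} if its reduction $\bar F\in\kappa[y]$ is non-zero.

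The next lemma is the counterpart of Lemma \ref{lem:linear form}. It concerns basis type divisors in the sense of \cite{FO}. Making a basis compatible with two filtrations is a device from \cite{AZ}, and reading off a Frobenius splitting from a leading monomial is used in \cite{Kn}.

\begin{lem}\label{lem:frobenius}
Let $G\in O[y]$ be a primitive form of degree $d\geq1$, and let $F_1,\dots,F_M$ be an $O$-basis of the forms of degree $m\geq1$. Then
\[
\frac{v(G)}d+\frac{n+1}{mM}\sum_{j=1}^Mv(F_j)\leq A(v).
\]
\end{lem}

\begin{proof}
After a change of coordinates in $GL_{n+1}(O)$ we have $\bar G(1,0,\dots,0)\neq0$. In the lexicographic order, the leading monomial of $\bar G$ is then $y_0^d$.

Number the basis so that $v(F_1)\geq\dots\geq v(F_M)$. By adding to each $F_j$ an $O$-linear combination of its predecessors, we can make the leading monomials of the $\bar F_j$ distinct. This does not decrease any $v(F_j)$. Every monomial of degree $m$ now occurs once as a leading monomial, so their product is $(y_0\cdots y_n)^r$ with $r=mM/(n+1)$. Put
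\[
R:=G^r(F_1\cdots F_M)^d .
\]
The leading monomial of $\bar R$ is $(y_0^2y_1\cdots y_n)^{dr}$.

Take a positive rational number $c<1/(dr)$, and a power $q$ of $p$ so large that $dr\lceil cq\rceil<q$. Write
\[
\bar R^{\lceil cq\rceil}=\sum_{\beta\in\{0,\dots,q-1\}^{n+1}}g_\beta^q\,y^\beta .
\]
The polynomials $g_\beta$ are homogeneous. In the leading monomial of the left-hand side, the exponent of $y_0$ is less than $2q$ and the other exponents are less than $q$. So one of the $g_\beta$ is non-zero and has degree at most one. Since $Z$ lies in no hyperplane, there is a closed point $\xi\in Z$ at which neither this $g_\beta$ nor $y_0$ vanishes.

For the non-zero terms of the sum, $\beta_0$ is determined by $\beta_1,\dots,\beta_n$ and the total degree. Setting $y_0=1$ therefore gives the expansion in (F1). Hence $(\cY_\kappa,c\Div\bar R)$ is strongly F-regular at $\xi$, and (F2) gives $c\,v(R)\leq A(v)$. Let $c\to1/(dr)$.
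\end{proof}

\begin{prop}\label{prop:finite}
If $y$ is adapted to $E$ and $0\leq\gamma\leq1$, then
\[
e_w\leq-\gamma\,\nu_w(s,y).
\]
If $\gamma=0$, then for every primitive form $G\in O[y]$ of positive degree,
\begin{equation}\label{eq:refined}
e_w\leq-\Bigl(b(E)+\frac{v(G)}{\deg G}\Bigr)\log|\varpi|_w^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Put $m=k(n+1-\gamma)$. Write $s=\lambda\tilde s$ with $\tilde s$ primitive in $y$, so that $|\lambda|_w=\|s\|_y$. Since $\Omega_y=(\det y)\Omega_x$, the section \eqref{eq:sections} equals $\tilde F\tilde s^{k\gamma/d}\Omega_y^{-k}$ with $\tilde F=\lambda^{k\gamma/d}(\det y)^kF$. The monomials of degree $m$ in $y$ have determinant $(\det y)^{mN_k/(n+1)}$ with respect to those in $x$. So replacing $(x,s)$ by $(y,\tilde s)$ changes $e_w$ into
\[
\tilde e_w=e_w+\frac\gamma d\log|\lambda|_w+\Bigl(1-\frac{n+1-\gamma}{n+1}\Bigr)\log|\det y|_w=e_w+\gamma\,\nu_w(s,y).
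\]
We must show that $\tilde e_w\leq0$.

By \eqref{eq:integral} with $B_0=0$, the forms $\tilde F$ coming from $H^0(\cX,k\cL)\otimes O$ lie in the lattice
\[
\{\tilde F:\ v(\tilde F)\geq k\theta\},\qquad\theta:=A(v)+b(E)-\frac\gamma dv(\tilde s).
\]
By the elementary divisor theorem, there is an $O$-basis $F_1,\dots,F_{N_k}$ of $O[y]_m$ such that the forms $\varpi^{k\theta-v(F_j)}F_j$ are a basis of this lattice. The valuation of their determinant, divided by $kN_k$, is
\[
b(E)+A(v)-\gamma\,\frac{v(\tilde s)}d-\frac{n+1-\gamma}{mN_k}\sum_jv(F_j).
\]
The numbers $v(\tilde s)$ and $v(F_j)$ are non-negative and $0\leq\gamma\leq1$. So this expression is non-negative by Lemma \ref{lem:frobenius} with $G=\tilde s$, and $\tilde e_w\leq0$. If $\gamma=0$, the lemma applies to any primitive $G$ and bounds the expression below by $b(E)+v(G)/\deg G$.
\end{proof}

\section{Projective space with a non-linear boundary}\label{sec:Pn}

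\subsection{The height of a semistable form}

For each place $w$, let $y_w$ be a basis of the linear forms over $K_w$, with $y_w=x$ for almost all $w$. Write $\|\cdot\|_w$ for the associated norms. Zhang's theorem on successive minima \cite{Zh1} has the following consequence, known as the absolute Siegel lemma (see \cite[Section 3]{GR}). For each $\epsilon>0$ there is, after a finite extension of $K$, a basis $\xi_0,\dots,\xi_n$ of $K^{n+1}$ such that
\begin{equation}\label{eq:siegel}
\frac1{n+1}\sum_wn_w\Bigl(\sum_i\log\|\xi_i\|_w-\log|\det y_w|_w\Bigr)\leq\frac{H_{n+1}-1}2+\epsilon .
\end{equation}
As in \cite{Zh2}, we apply the Hilbert--Mumford criterion in such a basis.

\begin{prop}\label{prop:global}
If $s$ is semistable, then
\[
\sum_wn_w\,\nu_w(s,y_w)\geq-\tfrac12\bigl(\log(n+1)+H_{n+1}-1\bigr).
\]
\end{prop}

\begin{proof}
The left-hand side is unchanged by extending $K$. Choose a basis satisfying \eqref{eq:siegel} and write $s(\sum t_i\xi_i)=\sum_\alpha c_\alpha t^\alpha$. Let $\alpha$ be a vertex of the Newton polytope. We claim that
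\begin{equation}\label{eq:vertex}
\log|c_\alpha|_w\leq\log\|s\|_w+\sum_i\alpha_i\log\|\xi_i\|_w+
\begin{cases}\frac d2\log(n+1)&\text{if }w\mid\infty,\\0&\text{otherwise.}\end{cases}
\end{equation}
At a finite place this follows from the maximum principle on the polydisc $|t_i|_w\leq\|\xi_i\|_w^{-1}$.

At an Archimedean place put $\xi(\zeta)=\sum\zeta_i\xi_i/\|\xi_i\|_w$, where $\zeta$ ranges over the unit torus. By Jensen's formula, the Mahler measure of a polynomial is at least the modulus of each vertex coefficient. So the mean of $\log|s(\xi(\zeta))|_w$ is at least $\log|c_\alpha|_w-\sum\alpha_i\log\|\xi_i\|_w$. On the other hand, the mean of $\|\xi(\zeta)\|_w^2$ is $n+1$. By concavity of the logarithm, the mean of $\log|s(\xi(\zeta))|_w$ is at most $\log\|s\|_w+\frac d2\log(n+1)$. This proves \eqref{eq:vertex}.

Summing \eqref{eq:vertex} over $w$ and using the product formula gives
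\[
0\leq\sum_wn_w\log\|s\|_w+\sum_i\alpha_i\sum_wn_w\log\|\xi_i\|_w+\frac d2\log(n+1).
\]
This inequality is affine in $\alpha$, so it holds on the whole Newton polytope. By semistability we may take $\alpha=\frac d{n+1}(1,\dots,1)$. Now divide by $d$, apply \eqref{eq:siegel} and let $\epsilon\to0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:Pn}}

Suppose first that $\gamma=0$. Then $e_w\leq a_n$ at the Archimedean places, by \eqref{eq:MT} and \eqref{eq:normalized}. At the finite places $e_w\leq0$, by Proposition \ref{prop:finite}. Lemma \ref{lem:local} gives $\hat h\leq a_n$, which is \eqref{eq:main}.

Now let $\gamma>0$. The form $s$ is semistable by Lemma \ref{lem:GIT}. Choose $y_w$ by Proposition \ref{prop:arch} at the Archimedean places, and adapted to a component of the fiber at the finite places. Lemma \ref{lem:local}, the normalization \eqref{eq:normalized} and Propositions \ref{prop:arch}, \ref{prop:finite} and \ref{prop:global} give
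\[
\hat h\leq a_n+\frac\gamma2\bigl(\log(n+1)-H_{n+1}+1\bigr)-\gamma\sum_wn_w\nu_w(s,y_w)\leq a_n+\gamma\log(n+1).
\]
This proves \eqref{eq:main}.

To compare \eqref{eq:main} with \eqref{eq:an}, we note that
\begin{equation}\label{eq:numerical}
a_n>\bigl(1+\tfrac1n\bigr)\log(n+1)\qquad\text{for }n\geq2 .
\end{equation}
Indeed, $a_2=\frac54+\frac12\log\frac{\pi^2}2>2>\frac32\log3$. For $n\geq3$ we have $a_n-a_{n-1}=\frac12(H_n-\log n+\log\pi)>\frac12$, while the right-hand side of \eqref{eq:numerical} increases by less than $\log(1+\frac1n)<\frac12$. Hence, for $n\geq2$ and $0<\gamma\leq1$,
\[
(n+1-\gamma)^n\bigl(a_n+\gamma\log(n+1)\bigr)<(n+1-\gamma)^n\Bigl(1+\frac{n\gamma}{n+1}\Bigr)a_n\leq(n+1)^na_n .
\]
The last step is the inequality between the geometric and arithmetic means. So the conjectured inequality is strict in this case.

\subsubsection{The equality case}

It remains to treat the case $\gamma=0$ and $\hat h=a_n$. Then $e_w=a_n$ at all Archimedean places, so the metric is K\"ahler--Einstein. Moreover, $e_w=0$ at all finite places. Apply \eqref{eq:refined} to any component $E$ of any fiber of $\cX'$. It shows that $b(E)=0$, and that $v(G)=0$ for every form $G$ which is primitive in a basis $y$ adapted to $E$. Thus $\ord_E$ is the Gauss valuation of $y$, and $A(v)=0$.

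Suppose that some fiber has two components, with adapted bases $y$ and $y'$. By the elementary divisor theorem we may take $y_i'=\varpi^{r_i}y_i$. The $r_i$ are not all equal, since the two valuations differ. Let $\sum c_\alpha y^\alpha\,\Omega_y^{-k}$ be a section of $k\cL$. Applying \eqref{eq:integral} to both components gives
\[
v(c_\alpha)\geq\max\Bigl(0,\ \langle r,\alpha\rangle-k\sum_ir_i\Bigr).
\]
Sum the right-hand side over $|\alpha|=k(n+1)$ and divide by $kN_k$. The limit is the mean of the positive part of a non-constant affine function which vanishes at the barycenter of a simplex. It is positive, so $e_w<0$, a contradiction.

Hence every fiber of $\cX'$ is irreducible, and $\cD'=0$. By normality,
\[
H^0(\cX'\otimes\cO_w,k\rho^*\cL)=\cO_w[y]_{k(n+1)}\,\Omega_y^{-k}.
\]
Since $\rho^*\cL$ is ample, $\cX'\otimes\cO_w\cong\P^n_{\cO_w}$ for every finite $w$. The vanishing of $\cD'$ also means that $\cD=0$ and that $\rho$ is an isomorphism in codimension one. As $\cX\otimes\cO_K$ is $S_2$, the map $\rho$ is an isomorphism. So $\cX$ is a Severi--Brauer scheme over $\Z$. The Brauer group of $\Z$ is trivial and finitely generated projective $\Z$-modules are free, whence $\cX\cong\P^n_\Z$.

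Conversely, on $(\P^n_\Z,0)$ we have $2\hat h=\cE(\phi)$. By the equality case of \eqref{eq:MT}, every volume-normalized K\"ahler--Einstein metric gives $\hat h=a_n$. \qed

\section{The logarithmic gap}\label{sec:gap}

\subsection{Preliminaries}

Let $Y$ be a uniruled complex projective manifold of dimension $n\geq2$. By a \emph{minimal family} we mean a dominating component of the space of rational curves on $Y$ which has minimal degree for some ample divisor. Let $p$ be the anticanonical degree of its members. The following facts are standard \cite[Section IV.2]{Ko1}. The members through a general point form a proper family and sweep out a subvariety of dimension $p-1$. A general member is \emph{standard}, that is, $T_Y$ pulls back to $\cO(2)\oplus\cO(1)^{p-2}\oplus\cO^{n+1-p}$. In particular, $2\leq p\leq n+1$.

We shall use four further results, in which $\widehat{\vol}$ denotes the normalized volume of a singularity.

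\begin{itemize}
\item[(G1)] \cite[Theorem D]{BJ}. Let $L$ be an ample $\Q$-line bundle on a klt projective $n$-fold $Y$, and suppose that $A_Y(E)\geq\delta\,S(L;E)$ for all $E$. Then $\delta^nL^n\leq(1+\frac1n)^n\,\widehat{\vol}(y,Y)$ at every closed point $y$.
\item[(G2)] \cite[Theorem 1.1]{ODP}. At a singular closed point of a klt $n$-fold, $\widehat{\vol}\leq2(n-1)^n$.
\item[(G3)] \cite[Theorems 1.5 and 2.4]{LMZ}. Let $(Y,B)$ be a klt log Fano variety with $Y$ smooth, $n\geq3$ and $Y\not\cong\P^n$. If $\min(1,\delta(Y,B))^n(-(K_Y+B))^n>2n^n$, then every standard rational curve on $Y$ has anticanonical degree at least $n$.
\item[(G4)] \cite[Theorem 0.2]{CMSB}. A projective manifold with a minimal family of anticanonical degree $n+1$ is isomorphic to $\P^n$.
\end{itemize}

\subsection{Minimal families of degree $n$}

The first case in the next proof adapts the volume estimate of \cite{Fu1}. The second uses the differentiation argument of Ein--K\"uchle--Lazarsfeld and Nakamaye \cite{EKL,Na}.

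\begin{prop}\label{prop:degree n}
Let $(Y,B)$ be a klt log Fano variety with $Y$ smooth, and put $L=-(K_Y+B)$. If $Y$ has a minimal family of anticanonical degree $n$, then
\[
\min\bigl(1,\delta(Y,B)\bigr)\,L^n\leq2n^n .
\]
\end{prop}

\begin{proof}
The members $C$ of the family cover $Y$, so they meet every effective divisor non-negatively. In particular, $L\cdot C\leq n$. Let $T\subset Y\times Y$ be the closure of the set of pairs of points lying on a common member. It is a prime divisor which dominates both factors. For general $y$, its fiber $D_y$ is a reduced divisor swept out by the members through $y$. Let $m$ be the multiplicity of $D_y$ at $y$.

\emph{Case 1: $m=1$.} Every component of $D:=D_y$ passes through $y$, so $D$ is irreducible and smooth at $y$. For $j\geq0$, the line bundle $kL-jD$ has degree at most $kn$ on the curves $C$. A non-zero section of its restriction to $D$ therefore vanishes to order at most $kn$ at $y$. Hence
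\[
h^0(kL-jD)-h^0(kL-(j+1)D)\leq\binom{kn+n-1}{n-1}.
\]
Summing over $j$ gives $\vol(L-tD)\geq L^n-tn^n$, and so $S(L;D)\geq L^n/(2n^n)$. Since $A_{Y,B}(D)\leq1$, we obtain $\delta(Y,B)\,L^n\leq2n^n$.

\emph{Case 2: $m\geq2$.} Take $y$ very general. We claim that a section of $kL$ with multiplicity at least $j>kn$ at $y$ vanishes to order at least $j-kn$ along $D_y$.

The spaces of sections with multiplicity at least $j$ at $y'$ form a vector bundle as $y'$ varies in an affine neighborhood $U$ of $y$. So the given section extends to an element $\sigma\in\cO(U)\otimes H^0(kL)$ with multiplicity at least $j$ along the diagonal of $U\times Y$. Differentiate $\sigma$ fewer than $j-kn$ times in the directions of $U$. The result is a family of sections of $kL$ with multiplicity greater than $kn$ at $y'$. These sections vanish on all members through $y'$, so the derivative vanishes on $T$. Since $T$ dominates the second factor, some direction of $U$ is transverse to $T$ at its general point. Hence $\ord_T\sigma\geq j-kn$, and the claim follows by restricting to $\{y\}\times Y$.

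Consequently, the degree $j$ Taylor terms of such sections are divisible by the $(j-kn)$-th power of the equation of the tangent cone of $D_y$. The quotients are forms in $n$ variables of degree $j-m(j-kn)\leq2kn-j$. Filtering $H^0(kL)$ by the multiplicity at $y$, we find
\[
h^0(kL)\leq\sum_{j=0}^{kn}\binom{j+n-1}{n-1}+\sum_{j=kn+1}^{2kn}\binom{2kn-j+n-1}{n-1}\leq2\binom{kn+n}n .
\]
Thus $L^n\leq2n^n$.
\end{proof}

\subsection{Conclusion of the proof of Theorems \ref{thm:gap} and \ref{thm:main}}

For $n=1$ the hypothesis is never satisfied, so let $n\geq2$. Let $Y\to X$ be a small $\Q$-factorialization \cite{BCHM}, and let $\Delta_Y$ be the strict transform of $\Delta$. The divisor $L_0=-(K_Y+\Delta_Y)$ is nef and big. Choose an effective $\Q$-divisor $F$ such that $L_\epsilon=L_0-\epsilon F$ is ample for all small rational $\epsilon>0$, and choose $c>0$ such that $(Y,\Delta_Y+cF)$ is klt. Put $B_\epsilon=\Delta_Y+\epsilon F$. For every divisor $E$ over $Y$,
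\[
A_{Y,B_\epsilon}(E)\geq(1-\epsilon/c)\,A_{X,\Delta}(E),\qquad L_\epsilon^n\,S(L_\epsilon;E)\leq L_0^n\,S(L_0;E).
\]
Since $(X,\Delta)$ is K-semistable, $\liminf_{\epsilon\to0}\delta(Y,B_\epsilon)\geq1$. We can therefore fix $\epsilon$ such that $(Y,B_\epsilon)$ is a klt log Fano variety with
\begin{equation}\label{eq:large}
\min\bigl(1,\delta(Y,B_\epsilon)\bigr)^nL_\epsilon^n>2n^n .
\end{equation}

The variety $Y$ is klt and $A_Y\geq A_{Y,B_\epsilon}$. If $Y$ were singular, (G1) and (G2) would bound the left-hand side of \eqref{eq:large} by $2(n-\frac1n)^n$. So $Y$ is smooth. It is uniruled because $-K_Y$ is big. Let $p$ be the anticanonical degree of a minimal family, and suppose that $Y\not\cong\P^n$. Then $p\geq n$, by (G3) if $n\geq3$ and trivially if $n=2$. But $p=n+1$ is excluded by (G4), and $p=n$ is excluded by Proposition \ref{prop:degree n} and \eqref{eq:large}. Hence $Y\cong\P^n$. The birational morphism $Y\to X$ then contracts no curve, so it is an isomorphism. This proves Theorem \ref{thm:gap}.

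In the situation of Theorem \ref{thm:main} we thus have $X\cong\P^n$ and $(n+1-\deg\Delta)^n>2n^n$. In particular $\deg\Delta<1$, and Theorem \ref{thm:Pn} applies. \qed

\section{Toric log Fano varieties}

We now prove Theorem \ref{thm:toric}. Put $\cL_0=-\cK_{(\cY,\cD_0)}$. Its moment polytope is
\[
P=\{u\in\R^n:\ \langle l_i,u\rangle\geq-\alpha_i\text{ for }i=1,\dots,r\},\qquad0<\alpha_i\leq1 .
\]
Here the $l_i$ are the primitive generators of the rays of the fan, and $\cD_0$ has coefficient $1-\alpha_i$ along the $i$-th toric divisor. By \cite{BeBe}, K-semistability means that $P$ has barycenter $0$. In that case there is a torus-invariant log K\"ahler--Einstein metric, and it maximizes $\cE$ among volume-normalized psh metrics (see \cite[Sections 2.4 and 3]{AB2}). Let $\hat h_0$ be the corresponding normalized height of $(\cY,\cD_0)$.

The pairs $(\cX,\cD)$ and $(\cY,\cD_0)$ become isomorphic over $\C$, hence over a sufficiently large number field $K$. Fix such an isomorphism. It identifies the log anticanonical bundles and preserves volume-normalization. So $e_w\leq\hat h_0$ at every Archimedean place. At the finite places we use the following mixed characteristic version of the toric computation of Blum and Jonsson \cite{BJ}.

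\begin{lem}\label{lem:toric}
At every finite place, $e_w\leq0$.
\end{lem}

\begin{proof}
Use the notation of Section \ref{subsec:vertical}, with $\cY$ base changed to $O$ and $B_0=\cD_0$. As in the proof of Proposition \ref{prop:finite}, inequality \eqref{eq:integral} and the elementary divisor theorem reduce the lemma to the following claim. Given a rational $\epsilon\in(0,1)$, for all large $k$ every $O$-basis $t_1,\dots,t_{N_k}$ of $H^0(\cY,k\cL_0)$ satisfies
\begin{equation}\label{eq:toric claim}
\frac{1-\epsilon}{kN_k}\sum_jv(t_j)\leq A(v).
\end{equation}

Regard the reductions $\bar t_j$ as elements of the Cox ring $\kappa[z_1,\dots,z_r]$, in which a lattice point $u\in kP$ corresponds to the monomial $\prod_iz_i^{\langle l_i,u\rangle+k\alpha_i}$. As in Lemma \ref{lem:frobenius}, we may assume that their lexicographic leading monomials are distinct. Put
\[
B=\cD_0+\frac{1-\epsilon}{kN_k}\sum_j\Div t_j ,
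\]
and write $B|_{\cY_\kappa}=c\Div R$ with $c>0$ and $R$ homogeneous in the Cox ring. Let $b_k$ be the mean of the points of $P\cap k^{-1}\Z^n$. The exponent of $z_i$ in the leading monomial of $R$, multiplied by $c$, equals
\[
1-\alpha_i+(1-\epsilon)\bigl(\alpha_i+\langle l_i,b_k\rangle\bigr).
\]
Since $b_k\to0$, this is less than one for all $i$ when $k$ is large.

For large $q$, all exponents of the leading monomial $z^\beta$ of $R^{\lceil cq\rceil}$ are then less than $q$. The coefficient $g_\beta$ in (F1) is a non-zero constant, because any other term of $g_\beta$ would produce a larger monomial. So $(\mathbb A^r_\kappa,c\Div R)$ is strongly F-regular.

This property descends to $(\cY_\kappa,B|_{\cY_\kappa})$. Indeed, the ring of an invariant affine chart of $\cY_\kappa$ is the degree zero part of a localization of the Cox ring. A Frobenius splitting upstairs, followed by the projection to degree zero, gives a splitting downstairs. By (F2), the pair $(\cY,\cY_\kappa+B)$ has non-negative log discrepancy along $E$. This is \eqref{eq:toric claim}.
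\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:toric}}

Lemmas \ref{lem:local} and \ref{lem:toric} give $\hat h\leq\hat h_0$, which is the asserted inequality. By \cite[Section 3]{AB2}, Conjecture \ref{conj} holds for the canonical model $(\cY,\cD_0)$ if $X\cong\P^n$ or if $(-(K_X+\Delta))^n\leq2n^n$. By \cite[Theorem 1.6]{LMZ}, one of these two conditions is always satisfied. So the conjectured inequality holds for $(\cX,\cD)$, and it is strict unless $(X,\Delta)\cong(\P^n,0)$. In that case the equality statement is part of Theorem \ref{thm:Pn}. \qed

\begin{thebibliography}{99}

\bibitem{AZ} H. Abban, Z. Zhuang: K-stability of Fano varieties via admissible flags. Forum Math. Pi 10 (2022).

\bibitem{AB1} R. Andreasson, R. J. Berman: Sharp bounds on the height of K-semistable Fano varieties I, the toric case. arXiv:2205.00730.

\bibitem{AB2} R. Andreasson, R. J. Berman: Sharp bounds on the height of K-semistable Fano varieties II, the log case. arXiv:2312.05064.

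\bibitem{AB3} R. Andreasson, R. J. Berman: Canonical heights, periods and the Hurwitz zeta function. arXiv:2406.19785.

\bibitem{ADL} K. Ascher, K. DeVleming, Y. Liu: Wall crossing for K-moduli spaces of plane curves. arXiv:1909.04576.

\bibitem{BeBe} R. J. Berman, B. Berndtsson: Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties. Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem{BB} R. J. Berman, S. Boucksom: Growth of balls of holomorphic sections and energy at equilibrium. Invent. Math. 181 (2010).

\bibitem{BBGZ} R. J. Berman, S. Boucksom, V. Guedj, A. Zeriahi: A variational approach to complex Monge--Amp\`ere equations. Publ. Math. IH\'ES 117 (2013).

\bibitem{Be} B. Berndtsson: Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains. Ann. Inst. Fourier 56 (2006).

\bibitem{BL} B. Berndtsson, L. Lempert: A proof of the Ohsawa--Takegoshi theorem with sharp estimates. J. Math. Soc. Japan 68 (2016).

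\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan: Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. 23 (2010).

\bibitem{BMS} M. Blickle, M. Musta\c t\u a, K. E. Smith: Discreteness and rationality of F-thresholds. Michigan Math. J. 57 (2008).

\bibitem{BJ} H. Blum, M. Jonsson: Thresholds, valuations, and K-stability. Adv. Math. 365 (2020).

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud: Formal and rigid geometry IV. The reduced fibre theorem. Invent. Math. 119 (1995).

\bibitem{Bo} J.-B. Bost: Semi-stability and heights of cycles. Invent. Math. 118 (1994).

\bibitem{BLY} J.-P. Bourguignon, P. Li, S.-T. Yau: Upper bound for the first eigenvalue of algebraic submanifolds. Comment. Math. Helv. 69 (1994).

\bibitem{Bu} J.-F. Burnol: Remarques sur la stabilit\'e en arithm\'etique. Internat. Math. Res. Notices (1992).

\bibitem{CMSB} K. Cho, Y. Miyaoka, N. I. Shepherd-Barron: Characterizations of projective space and applications to complex symplectic manifolds. Adv. Stud. Pure Math. 35 (2002).

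\bibitem{DT} W. Ding, G. Tian: The generalized Moser--Trudinger inequality. In: Nonlinear Analysis and Microlocal Analysis, World Scientific, 1992.

\bibitem{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld: Local positivity of ample line bundles. J. Differential Geom. 42 (1995).

\bibitem{Fu1} K. Fujita: Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds. Amer. J. Math. 140 (2018).

\bibitem{Fu2} K. Fujita: A valuative criterion for uniform K-stability of $\Q$-Fano varieties. J. Reine Angew. Math. 751 (2019).

\bibitem{FO} K. Fujita, Y. Odaka: On the K-stability of Fano varieties and anticanonical divisors. Tohoku Math. J. 70 (2018).

\bibitem{GR} \'E. Gaudron, G. R\'emond: Minima, pentes et alg\`ebre tensorielle. Israel J. Math. 195 (2013).

\bibitem{HO} M. Hattori, Y. Odaka: Minimization of Arakelov K-energy for many cases. Preprint, 2022.

\bibitem{Kn} A. Knutson: Frobenius splitting, point-counting, and degeneration. arXiv:0911.4941.

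\bibitem{Ko1} J. Koll\'ar: Rational Curves on Algebraic Varieties. Springer, 1996.

\bibitem{Ko2} J. Koll\'ar: Singularities of the Minimal Model Program. Cambridge University Press, 2013.

\bibitem{Li} C. Li: K-semistability is equivariant volume minimization. Duke Math. J. 166 (2017).

\bibitem{LM} C. Li, M. Miao: On the volume of K-semistable Fano manifolds. arXiv:2506.17420.

\bibitem{LMZ} C. Li, M. Miao, K. Zhang: The sharp volume gap for K\"ahler manifolds with positive Ricci curvature. arXiv:2608.08193.

\bibitem{MS} L. Ma, K. Schwede: Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras. Duke Math. J. 170 (2021).

\bibitem{MSTWW} L. Ma, K. Schwede, K. Tucker, J. Waldron, J. Witaszek: An analog of adjoint ideals and PLT singularities in mixed characteristic. J. Algebraic Geom. 31 (2022). arXiv:1910.14665.

\bibitem{Na} M. Nakamaye: Seshadri constants at very general points. Trans. Amer. Math. Soc. 357 (2005).

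\bibitem{Od} Y. Odaka: Canonical K\"ahler metrics and arithmetics: generalising Faltings heights. arXiv:1508.07716.

\bibitem{ODP} OpenAI: The ordinary-double-point gap in every dimension. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Zh1} S.-W. Zhang: Positive line bundles on arithmetic varieties. J. Amer. Math. Soc. 8 (1995).

\bibitem{Zh2} S.-W. Zhang: Heights and reductions of semi-stable varieties. Compositio Math. 104 (1996).

\end{thebibliography}

\end{document}
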